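# Erdős–Pósa property of $A$-paths in graphs labelled by infinite abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be any abelian group and let $\Lambda\subseteq\Gamma$ have finite triangular rank. We prove that $A$-paths with length in $\Lambda$ satisfy the half-integral Erdős–Pósa property, and we determine when they satisfy the full property. This proves a conjecture of Kwon and Yoo and answers a question of Gollin, Hendrey, Kawarabayashi, Kwon, and Oum. It also covers constraints beyond the conjecture, such as avoiding an algebraic variety. Our hitting sets are bounded by a polynomial that depends only on the rank.

## 1. Introduction

A family $\mathcal F$ of graphs has the *Erdős–Pósa property*, with function $f$, if for every $k$, each graph has $k$ disjoint subgraphs in $\mathcal F$ or a set of at most $f(k)$ vertices meeting all its subgraphs in $\mathcal F$. In the *half-integral* version, each vertex may lie in two of the $k$ subgraphs. Cycles have the full property [EP], whereas odd cycles have only the half-integral one [Re]. Both versions are now understood for cycles that avoid finitely many values in each of finitely many abelian groups [GHKKO, GHKOY]. On the negative side, Gorsky, Hendrey, and Huynh [GHH] recently showed that both fail for cycles whose lengths lie in an infinite set of lower density zero.

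An *$A$-path* is a nontrivial path that meets the vertex set $A$ exactly in its ends. Gallai [Ga] proved the Erdős–Pósa property for $A$-paths. It extends to $A$-paths of nonzero length in group-labelled graphs [CGGGLS, Wo], and Thomas and Yoo [TY1] determined when it holds for one prescribed length. Chekan et al. [Ch] obtained a half-integral theorem for non-null paths between two sets, for oriented labellings by a finite group.

We work with unoriented labellings $\gamma:E(G)\to\Gamma$, where $\Gamma$ is an abelian group. The *length* $\gamma(P)$ of a path or cycle is the sum of its labels. Given $\Lambda\subseteq\Gamma$, a path is *allowable* if its length is in $\Lambda$. Following Kwon and Yoo [KY], we say that $\Lambda$ satisfies the *Erdős–Pósa condition* if the following hold for all $a,b,c\in\Gamma$.

- **(EP1)** If $a+b+c\in\Lambda$ and $a+b\notin\Lambda$, then $\Lambda$ meets $2a+\langle c\rangle$ or $2b+\langle c\rangle$.
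- **(EP2)** If $2a+b+c\in\Lambda$, then $\Lambda$ meets $2a+\langle b\rangle$ or $2a+\langle c\rangle$.

For **finite** $\Gamma$, Kwon and Yoo proved that allowable $A$-paths always have the half-integral property, and have the full property exactly when this condition holds. Their function depends on $|\Gamma|$ and is at least exponential in $k$. They conjectured [KY, Conjecture 1.2] that both conclusions remain true when
$$\Lambda=(\Gamma_1\setminus\Omega_1)\times\dots\times(\Gamma_m\setminus\Omega_m),\qquad |\Omega_i|\le\omega, \tag{1}$$
for arbitrary abelian groups $\Gamma_i$. The half-integral part had been asked in [GHKKO, Question 1].

We prove the conjecture for a larger class of sets. A *staircase of order $n$* for $\Lambda$ consists of $a_1,\dots,a_n,b_1,\dots,b_n\in\Gamma$ such that
$$a_i+b_i\in\Lambda\ \text{ for all } i,\qquad a_i+b_j\notin\Lambda\ \text{ for all } j<i.$$
The *triangular rank* of $\Lambda$, or simply its *rank*, is the supremum of these orders. This parameter of a binary relation is familiar from communication complexity [LS], and is essentially the semi-ladder index of [FPST].

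**Theorem 1.1.** *For every positive integer $r$ there is a polynomial $f_r$ with the following property. Let $\Gamma$ be an abelian group, let $\Lambda\subseteq\Gamma$ have rank at most $r$, and let $\mathcal F$ be the family of allowable $A$-paths. Then*

1. *$\mathcal F$ has the half-integral Erdős–Pósa property with function $f_r$, and*
2. *$\mathcal F$ has the Erdős–Pósa property if and only if $\Lambda$ satisfies the Erdős–Pósa condition, in which case it has it with function $f_r$.*

For paths between two disjoint sets $A$ and $B$, the hypothesis is exactly right among constraints built from finitely many equations and inequations.

**Theorem 1.2.** *Let $\Lambda$ be a Boolean combination of finitely many cosets of subgroups of an abelian group $\Gamma$. The following are equivalent.*

1. *Allowable $A$–$B$ paths have the half-integral Erdős–Pósa property.*
2. *$\Gamma\setminus\Lambda$ is a finite union of cosets.*
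3. *$\Lambda$ has finite rank.*

We do not claim that finite rank is necessary for arbitrary $\Lambda$, and we do not treat oriented labellings. The degree of $f_r$ grows with $r$.

### 1.1. Special cases

The elementary rank estimates used here are proved in Lemma 2.1.

**1.1.1. Finitely many forbidden values.** The rank of the set (1) is bounded in terms of $m$ and $\omega$. Hence Theorem 1.1 proves both parts of the conjecture of Kwon and Yoo, with a polynomial that does not depend on the groups. Every subset of a finite group $\Gamma$ has rank at most $|\Gamma|$, so we also recover their theorem with a polynomial bound.

**1.1.2. Polynomial constraints.** Let $F$ be a polynomial of degree $D$ in $d$ variables over a field $\mathbb F$, and let $\Lambda=\{x\in\mathbb F^d:F(x)\ne0\}$. For a staircase, the matrix $(F(a_i+b_j))$ is triangular with nonzero diagonal. Its linear rank is at most $\binom{d+D}{d}$, so this number bounds the rank of $\Lambda$. For example, with three integer weights on each edge, the $A$-paths whose total weights satisfy $x^2+y^2\ne z^2$ have the half-integral property.

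**1.1.3. Sparse sets of forbidden lengths.** Suppose that $\Omega\subseteq\mathbb Z$ contains no sumset $S+T$ with $|S|=|T|=s$. Then $\mathbb Z\setminus\Omega$ has rank less than $2s$. It satisfies (EP1) and (EP2), which are trivial for $c=0$ and otherwise hold because $\Omega$ contains no coset of $\langle c\rangle$. Thus, in ordinary graphs, the $A$-paths whose number of edges is not a power of $2$ have the full Erdős–Pósa property.

**1.1.4. Endpoint constraints.** Let $\mathcal S$ be a partition of $A$. Give each edge a second label in $(\mathbb Z/2\mathbb Z)^{\mathcal S}$, namely the sum, over its ends in $A$, of the basis vectors of their parts. An $A$-path joins different parts exactly when its second length is nonzero. Adding this requirement keeps the rank bounded in terms of $r$. So allowable paths between different parts have the half-integral property, with a function independent of $|\mathcal S|$. In [KY] the number of parts had to be bounded. The case of two parts gives $A$–$B$ paths.

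### 1.2. Paper outline

Section 2 collects definitions and the algebraic consequences of bounded rank. Section 3 gives the negative results, states our structure theorem (Theorem 3.3), and deduces Theorems 1.1 and 1.2 from it. Section 4 outlines the proof of Theorem 3.3 and supplies the lemmas, and Section 5 completes it.

## 2. Preliminaries

Graphs are finite and loopless, and may have parallel edges. We write $[n]=\{1,\dots,n\}$. An *$S$–$T$ path* meets $S$ only in its first vertex and $T$ only in its last, and may be trivial. The subpath of $P$ between $x$ and $y$ is $P[x,y]$. To use a result *modulo* a subgroup $K$ is to apply it to the induced $\Gamma/K$-labelling.

### 2.1. Triangular rank

**Lemma 2.1.** *Let $\Lambda\subseteq\Gamma$.*

- *(a) The rank of $\Lambda$ is at most $|\Gamma|$ and at most $|\Gamma\setminus\Lambda|+1$. It is less than $2s$ if $\Gamma\setminus\Lambda$ contains no $S+T$ with $|S|=|T|=s$.*
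- *(b) The complement of a coset has rank at most $2$.*
- *(c) Preimages under homomorphisms do not increase rank. The rank of $\Lambda_1\cap\Lambda_2$ is bounded in terms of the ranks of $\Lambda_1$ and $\Lambda_2$.*
- *(d) The image of $\Lambda$ in a quotient $\Gamma/K$ has rank at most that of $\Lambda$, and satisfies the Erdős–Pósa condition if $\Lambda$ does.*

*Proof.* In a staircase the $a_i$ are distinct, and so are the $b_i$. This gives (a). A coset containing $a_2+b_1$, $a_3+b_1$ and $a_3+b_2$ also contains $a_2+b_2$, which gives (b).

For (c), a homomorphism maps a staircase for the preimage to a staircase for $\Lambda$. Given a staircase for $\Lambda_1\cap\Lambda_2$, colour each pair $j<i$ by a set $\Lambda_\ell$ that misses $a_i+b_j$, and apply Ramsey's theorem.

For (d), lift a staircase to $\Gamma$ and adjust each $a_i$ by an element of $K$ so that $a_i+b_i\in\Lambda$. For (EP1) and (EP2), lift $a,b,c$, adjust $c$ in the same way, and project the conclusion. ∎

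From now on, except in Section 3.1, $r\ge1$ is fixed and $\Lambda$ has rank at most $r$. For $S\subseteq\Gamma$, the set $\Lambda-S$ consists of those $x$ for which $x+S$ meets $\Lambda$. It equals $\Lambda+S$ when $S$ is a subgroup.

**Lemma 2.2.** *If $\Lambda-S_0\subsetneq\Lambda-S_1\subsetneq\dots\subsetneq\Lambda-S_n$, then $n\le r$.*

*Proof.* For $i\in[n]$, choose $a_i\in(\Lambda-S_i)\setminus(\Lambda-S_{i-1})$ and $b_i\in S_i$ with $a_i+b_i\in\Lambda$. These form a staircase. ∎

The next lemma is in the spirit of the theorem of Crittenden and Vanden Eynden [CV] on coverings by arithmetic progressions.

**Lemma 2.3.** *Let $D_1,\dots,D_r\subseteq\Gamma$ each contain $0$. If $x\in\Lambda+\langle D_i\rangle$ for every $i$, then $x+d_1+\dots+d_r\in\Lambda$ for some $d_i\in D_i$.*

*Proof.* Put $U_0=\Lambda$ and $U_i=\Lambda-(D_1+\dots+D_i)$. Then $\emptyset\subsetneq U_0\subseteq\dots\subseteq U_r$, so Lemma 2.2 gives $i\in[r]$ with $U_{i-1}=U_i=:U$. Thus $U-d\subseteq U$ for each $d\in D_i$. Equality holds, since otherwise $U\supsetneq U-d\supsetneq U-2d\supsetneq\cdots$ contradicts Lemma 2.2. Hence $x\in\Lambda+\langle D_i\rangle\subseteq U\subseteq U_r$. ∎

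In particular, if $x\in\Lambda+\langle D\rangle$, then adding at most $r$ elements of $D$ to $x$, with repetition allowed, gives an element of $\Lambda$.

Let $0<\delta<1$. A nonempty finite family $\mathcal P$ of paths is *$\delta$-generic* if, for every $x\in\Gamma$, the relation $x+\gamma(P)\notin\Lambda$ holds either for all $P\in\mathcal P$ or for at most $\delta|\mathcal P|$ of them.

**Lemma 2.4.** *Every nonempty finite family $\mathcal P$ of paths has a $\delta$-generic subfamily of size at least $\delta^r|\mathcal P|$.*

*Proof.* If some $x$ violates the definition, keep only the paths with $x+\gamma(P)\notin\Lambda$. More than a $\delta$ fraction remains, and the set $\Lambda-\{\gamma(P):P\in\mathcal P\}$ loses $x$. By Lemma 2.2 this can happen at most $r$ times. ∎

### 2.2. Fans and nonzero paths

Let $B\subseteq V(H)$ and $v\notin B$. A *$c$-fan* from $v$ to $B$ consists of $c$ $v$–$B$ paths, its *legs*, any two of which share only $v$. By Menger's theorem, it exists unless fewer than $c$ vertices other than $v$ separate $v$ from $B$. Let $Y_c(H,B)$ consist of $B$ and all vertices with a $c$-fan to $B$.

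**Lemma 2.5.** *For $c\in\{2,3\}$, every component of $H-Y_c(H,B)$ has fewer than $c$ neighbours.*

*Proof.* Otherwise some vertex $v$ of the component has a $c$-fan to $c$ of the neighbours. A set of fewer than $c$ vertices other than $v$ misses one leg, and cannot separate the end of that leg from $B$. So $v\in Y_c(H,B)$, a contradiction. ∎

**Theorem 2.6** (Wollan [Wo]). *A graph labelled by an abelian group has $n$ disjoint $B$-paths of nonzero length, or a set of fewer than $50n^4$ vertices meeting all such paths.*

### 2.3. Walls and tangles

Take the graph on $[2w]\times[w]$ with all edges $(i,j)(i+1,j)$ and the vertical edges $(i,j)(i,j+1)$ with $i+j$ odd, and delete its two vertices of degree one. A *wall of order $w$* is a subdivision of this graph. The original vertices are its *nails*, the subdivided edges are its *segments*, and the subdivided hexagonal faces are its *bricks*. Row $j$ is the path through the nails with second coordinate $j$. Column $i$ is the path through the nails with first coordinate $2i-1$ or $2i$. Rows are numbered from the top, and every row meets every column in a path.

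A *rectangle* consists of the nails common to some consecutive rows and some consecutive columns, together with all segments between them. It is a *square of side $s$* if there are $s$ rows and $s$ columns. Its *boundary* is the cycle contained in its first and last rows and columns. Each nail outside those rows and columns has three *arms*, which form a 3-fan to the boundary: two follow its row, and the third follows its column, starting with its vertical segment. For a rectangle $R$, let $K(R)$ be the subgroup generated by the lengths of its cycles.

A *separation* of $H$ is a pair $(C,D)$ of vertex sets with $H[C]\cup H[D]=H$, and its *order* is $|C\cap D|$. A *tangle of order $\theta$* contains exactly one of $(C,D)$ and $(D,C)$ for each separation of order less than $\theta$, and has no three members with $H[C_1]\cup H[C_2]\cup H[C_3]=H$.

**Theorem 2.7.** *There is a polynomial $\theta(w)\ge w$ such that, for every $w\ge3$ and every tangle $\mathcal T$ of order $\theta(w)$ in a graph, there is a wall of order $w$ with the following property. Every separation $(C,D)$ of order less than $w$ for which $D$ contains a row of the wall belongs to $\mathcal T$.*

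The existence of $\theta$ is due to Robertson, Seymour, and Thomas [RST]. It is polynomial by [KTW, Section 14] combined with the polynomial grid theorem [CC]. We use its growth rate only to bound the growth of $f_r$.

## 3. Obstructions

### 3.1. Sets for which the duality fails

The following examples are those of Kwon and Yoo [KY, Figure 1].

**Proposition 3.1.** *If $\Lambda$ violates the Erdős–Pósa condition, then allowable $A$-paths do not have the Erdős–Pósa property.*

*Proof.* Let $a,b,c$ witness the violation. Take an $n\times n$ grid with all labels $0$. Attach a pendant vertex of $A$ to each vertex of the left side by an edge labelled $a$. Add an edge labelled $c$ parallel to each edge of the top side. If (EP1) fails, attach pendant vertices of $A$ to the right side by edges labelled $b$. If instead (EP2) fails, add an edge labelled $b$ parallel to each edge of the right side.

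Every allowable $A$-path meets the left, top and right sides, so any two intersect by planarity. A set of fewer than $\lfloor n/2\rfloor$ vertices misses two consecutive rows and two consecutive columns. With their added edges, these contain an $A$-path of length $a+b+c$ or $2a+b+c$, respectively. ∎

The next construction forces paths by generic labels; compare [TY1, Lemma 2.1].

**Proposition 3.2.** *Let $\Lambda$ be a Boolean combination of finitely many cosets, and suppose that $\Gamma\setminus\Lambda$ is not a finite union of cosets. Then allowable $A$–$B$ paths do not have the half-integral Erdős–Pósa property.*

*Proof.* The set $\Gamma\setminus\Lambda$ is a finite union of sets $C\setminus(C_1\cup\dots\cup C_u)$, where $C$ and the $C_i\subseteq C$ are cosets. We may assume that each $C_i$ has infinite index in $C$. Indeed, if it has finite index, we split $C$ into translates of $C_i$, which reduces $u$. By hypothesis, one of the cosets $C$ contains some $x\in\Lambda$. Write it as $x+\Delta$ with $\Delta$ a subgroup.

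By Neumann's lemma [Ne], no group is a finite union of cosets of subgroups of infinite index. Hence we can choose $d_1,d_2,\ldots\in\Delta$ successively so that $x+\sum\varepsilon_id_i$ avoids $C_1\cup\dots\cup C_u$, and therefore $\Lambda$, for every finitely supported nonzero vector $\varepsilon$ with entries in $\{-1,0,1\}$.

Take vertices $a_i\in A$ and $b_i\in B$ for $i\in[n]$, and one vertex for each 3-subset of $[n]$. Let $P_i$ be a path from $a_i$ to $b_i$ through exactly the subsets containing $i$. Use new edges for each $P_i$, and let $G$ be the union of these paths. Label the first edge of each $P_i$ by $x$ and all other edges by $0$. Then, for each two consecutive edges of each $P_i$, take a new $d_j$, add it to the first edge and subtract it from the second.

An $A$–$B$ path is allowable exactly when it contains all or none of the edges of each $P_i$, that is, when it is some $P_i$. Any three of these paths share a vertex, but at least $n/3$ vertices are needed to meet them all. ∎

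### 3.2. Switchboards

We now define the structure that takes the place of the ribboned walls of [KY]. Fix $k\ge1$ and put
$$q=k(r+1),\qquad t=11rk^2.$$

Let $A$ and $B$ be disjoint. A *$\Lambda$-system of order $t$ for $(A,B)$* consists of sets $\mathcal P_1,\dots,\mathcal P_m$ of $B$-paths avoiding $A$, where $0\le m\le r$, and sets $\mathcal Q_1,\mathcal Q_2$ of $A$–$B$ paths. Each set has $t$ members, and all $(m+2)t$ paths are disjoint. The members of $\mathcal P_i$ are assigned a common *nominal length* $g_i\in\Gamma$, and those of $\mathcal Q_j$ a common nominal length $a_j\in\Gamma$. We require:

- **(S1)** $a_1+a_2\in\Lambda+\langle g_1,\dots,g_m\rangle$.
- **(S2)** Whenever the nominal lengths of at most $r+2$ distinct paths sum to an element of $\Lambda$, so do their actual lengths.

Let $K_0$ be a subgroup, and let $\bar\Lambda$ be the image of $\Lambda$ in $\bar\Gamma=\Gamma/K_0$. A *reduction* of $\gamma$ modulo $K_0$ is a $\bar\Gamma$-labelling
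$$\bar\gamma(uv)=(\gamma(uv)+K_0)+p(u)+p(v),$$
where $p:V(G)\to\bar\Gamma$ vanishes on $A$ and satisfies $2p=0$. Every $A$-path $P$ then has $\bar\gamma(P)=\gamma(P)+K_0$.

Take $1+r\sigma+q$ consecutive rows and $\beta\sigma$ consecutive columns of a wall in $G-A$, where $\sigma\ge10$ and $\beta\ge1$. We name their parts as follows.

- The first row is the *port row*. The next $r\sigma$ rows form $r$ *layers* of $\sigma$ consecutive rows. The last $q$ rows are the *lower rows*.
- The columns form $\beta$ *strips* of $\sigma$ consecutive columns. In each strip we choose a *port column*, other than the first and last. Its last vertex on the port row is a *port*. The set $B$ of ports is ordered from left to right.
- The *body* $T$ is the rectangle below the port row, together with the interiors of the segments joining it to the ports.
- A *cell* is the square in which a layer meets a strip. Its *core* is obtained by omitting its first and last rows and columns.

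We call $(T,B)$ a *router* if:

- **(R1)** every segment in $T$, or joining $T$ to a port, has $\bar\gamma$-length $0$;
- **(R2)** every core $R$ satisfies $\Lambda+K(R)=\Lambda+K_0$.

A *$k$-switchboard* consists of $K_0$, a reduction $\bar\gamma$, a router $(T,B)$, and a $\bar\Lambda$-system of order $t$ for $(A,B)$ in $(G-V(T),\bar\gamma)$.

**Theorem 3.3.** *There is a polynomial $f_r$, depending only on $r$, such that for every $k$, every $\Gamma$-labelled graph with an independent vertex set $A$ contains one of the following:*

1. *$k$ disjoint allowable $A$-paths;*
2. *a set of at most $f_r(k)$ vertices meeting every allowable $A$-path;*
3. *a $k$-switchboard.*

We prove this in Sections 4 and 5. First we show how to use a switchboard. Two disjoint pairs of ports *cross* if their members alternate in the order of $B$.

**Lemma 3.4.** *In a router, any set of at most $q$ disjoint pairs of ports can be joined through $T$ by paths of $\bar\gamma$-length $0$, called links, with the following properties.*

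- *(a) No vertex is in three links, and the links of non-crossing pairs are disjoint.*
- *(b) Consider $A$-paths with $\bar\gamma$-lengths in $\bar\Lambda$, each made of paths of $G-V(T)$ and at least one link, with no link used twice. They can be changed into allowable $A$-paths without creating any new intersection.*

*Proof.* Order the pairs by nondecreasing distance in $B$, and assign them distinct lower rows from the top down. The link of a pair descends one port column to its row, follows that row, and climbs the other port column. Its $\bar\gamma$-length is $0$ by (R1). Different links use different rows and columns, so no vertex is in three. If two links meet, then the one with the lower row has a port between the ports of the other. By the ordering it cannot have both ports there, so the pairs cross. This proves (a).

For (b), let $P$ be one of the paths, and choose a port column used by one of its links. The $r$ cells of that strip meet no other link, and each meets $P$ in a subpath of the port column. Let $P[x,y]$ be this subpath for the $i$th cell, and put
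$$D_i=\{\gamma(Q)-\gamma(P[x,y]) : Q\text{ is an $x$–$y$ path in the cell}\}.$$
We claim that $\langle D_i\rangle\supseteq K(R)$, where $R$ is the core of the cell.

Let $C$ be a cycle in $R$. It contains at least three nails, each with three arms, so no two vertices separate $C$ from the boundary $\partial$ of the cell. Take three disjoint $C$–$\partial$ paths. Their ends divide $C$ into three arcs, of lengths $\alpha_1,\alpha_2,\alpha_3$. Since $\partial$ is a cycle through $x$ and $y$, any two of the three paths extend disjointly along $\partial$ to $\{x,y\}$. Going round $C$ in either direction then gives two $x$–$y$ paths. Their lengths differ by $\gamma(C)-2\alpha_j$, where $\alpha_j$ belongs to the arc between the two chosen paths. The three differences lie in $\langle D_i\rangle$ and sum to $\gamma(C)$. This proves the claim.

By (R2), $\gamma(P)\in\Lambda+K_0\subseteq\Lambda+\langle D_i\rangle$ for every $i$. By Lemma 2.3, rerouting $P$ inside its $r$ cells makes it allowable. Different paths use different strips for this. ∎

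**Proposition 3.5.** *A graph with a $k$-switchboard has $k$ allowable $A$-paths with no vertex in more than two. If $\Lambda$ satisfies the Erdős–Pósa condition, it has $k$ disjoint allowable $A$-paths.*

*Proof.* We join paths of the system by pairing their ports, and then apply Lemma 3.4. A *piece* is a sequence of system paths joined so far, and its unpaired ports are *free*. We use the following observation. Suppose that a set of *live* ports only ever shrinks, and that each new pair consists of two consecutive live ports, which then cease to be live. Then no two pairs cross.

**The half-integral packing.** By (S1) and Lemma 2.3, there are $n_i\ge0$ with $\sum n_i\le r$ and $a_1+a_2+\sum n_ig_i\in\bar\Lambda$. Form $k$ disjoint groups, each with one path from $\mathcal Q_1$, one from $\mathcal Q_2$, and $n_i$ from each $\mathcal P_i$.

Treat each group separately, with its free ports live. While some piece has two free ports, one of them is consecutive with a free port of another piece, and we pair those two ports. In the end two pieces remain, each with one end in $A$, and we pair their free ports.

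Each group uses at most $r+1$ pairs, no two crossing. So the links turn each group into an $A$-path, whose $\bar\gamma$-length is in $\bar\Lambda$ by (S2). Lemma 3.4 gives the first assertion.

**The packing.** Now assume the Erdős–Pósa condition. It holds for $\bar\Lambda$ by Lemma 2.1(d). Put $K=\langle g_1,\dots,g_m\rangle$. Note that equally many red and blue live ports can always be matched red to blue without crossings, by repeatedly pairing consecutive ports of different colours.

Suppose that neither $2a_1$ nor $2a_2$ lies in $\bar\Lambda+K$. Then (S1) and (EP1) give $a_1+a_2\in\bar\Lambda$. Match the ports of $k$ paths of $\mathcal Q_1$ to those of $k$ paths of $\mathcal Q_2$ without crossings. We are done by (S2) and Lemma 3.4.

By symmetry, we may therefore assume that $2a_1\in\bar\Lambda+K$. If $2a_1\in\bar\Lambda$, we argue in the same way with $2k$ paths of $\mathcal Q_1$. Otherwise, repeated use of (EP2) gives an $i$ with $2a_1\in\bar\Lambda+\langle g_i\rangle$. By Lemma 2.3, $2a_1+ng_i\in\bar\Lambda$ for some $n\in[r]$.

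Fix $2k$ paths of $\mathcal Q_1$. We build, one after another, $k$ *chains*, each a piece made of exactly $n$ paths of $\mathcal P_i$. The ports of the fixed paths and the free ports of finished chains are *reserved*. They divide $B$ into at most $4k+1$ gaps. A path of $\mathcal P_i$ is *available* until it is used or abandoned. The live ports are the reserved ports, the ports of available paths, and the free ports of the current chain.

Before starting a chain, as long as some gap contains between $1$ and $2n-1$ ports of available paths, abandon those paths. Each gap is treated at most once, so fewer than $10kn$ paths are abandoned. Each chain therefore costs at most $11kn$ paths. Since $t=11rk^2$, an available path remains, and we start the chain with it.

While the chain has fewer than $n$ paths, it has consumed at most $2n-2$ ports. So a gap containing one of its free ports still contains a port of an available path. In that gap, some free port of the chain is consecutive with such a port, and we pair them.

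When all chains are finished, abandon the remaining available paths. Match the $2k$ free ports of the chains to the $2k$ ports of the fixed paths. We have used $k(n+1)\le q$ pairs, no two crossing. The links yield $k$ disjoint $A$-paths, each of nominal length $2a_1+ng_i$. Now (S2) and Lemma 3.4 complete the proof. ∎

*Proof of Theorem 1.1, assuming Theorem 3.3.* Subdivide each edge with both ends in $A$, keeping its label on one half and labelling the other half $0$. This changes neither the packing numbers nor the minimum size of a hitting set, and it makes $A$ independent. Apply Theorem 3.3 and Proposition 3.5. The necessity in (2) is Proposition 3.1. ∎

*Proof of Theorem 1.2.* Proposition 3.2 shows that (1) implies (2). Lemma 2.1(b) and (c) show that (2) implies (3). Theorem 1.1 and Section 1.1.4 show that (3) implies (1). ∎

## 4. Proof outline and lemmas

The overall plan follows [Re, BU, GHKKO, KY]. A minimal counterexample has a tangle and hence a large wall, to which we attach paths by repeated use of Theorem 2.6. Three things differ from the finite case.

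First, a wall need not contain a large subwall whose segments have length zero. We pass to a quotient in which it does, and the cells recover what the quotient forgets (Lemmas 4.6 and 3.4).

Second, we cannot find many paths of equal length by the pigeonhole principle. Generic families serve instead. Lemma 4.5 finds either a system attached to a given router, or a small set certifying that no allowable path can be assembled outside its body.

Third, such a certificate says nothing about paths through the body. We therefore use many routers. By Lemmas 2.3 and 4.1, a bounded number of paths, each meeting few bodies, witness that a given path is allowable. Some router is missed by all the witnesses, and its certificate gives a contradiction.

We use one identity repeatedly. Let $x$ precede $y$ on a path $Q$ from $u$ to $v$, and let $L_x,L_y$ be disjoint paths that meet $Q$ only in their ends $x,y$, respectively. Then
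$$\gamma(Q)=\gamma(Q[u,y]\cup L_y)+\gamma(L_x\cup Q[x,v])-\gamma(L_x\cup Q[x,y]\cup L_y).\tag{2}$$

The extremal choice in the next proof is also used in [GHKKO] and [KY, Section 4].

**Lemma 4.1.** *Let $A,B\subseteq V(G)$ be disjoint, and let $T_1,\dots,T_M$ be disjoint connected subgraphs of $G-A$, each meeting $B$.*

- *(a) If $G-A$ has $n$ disjoint $B$-paths of nonzero length, then it has $n$ such paths whose union meets at most $3n$ of the $T_i$.*
- *(b) Suppose that all $B$-paths in $G-A$ have length $0$. Then any $n$ disjoint $A$–$B$ paths can be replaced by disjoint $A$–$B$ paths, with the same ends in $A$ and the same lengths, whose union meets at most $2n$ of the $T_i$.*

*Proof.* Choose the $n$ paths with as few edges outside $\bigcup T_i$ as possible. For each $T_i$ that meets their union, take a shortest path $L_i$ in $T_i$ from $B$ to the union, and call its last vertex an *attachment*. A subpath between two attachments has an edge outside $\bigcup T_i$.

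In (a), suppose that one path $Q$ has four attachments $x_1,x_2,x_3,x_4$ in this order. Apply (2) at $x_2$ and $x_3$. The three paths on the right are $B$-paths disjoint from the other $n-1$ paths, and one of them has nonzero length. It omits $Q[x_1,x_2]$ or $Q[x_3,x_4]$, contrary to our choice.

In (b), suppose that $Q$ has three attachments $x_1,x_2,x_3$, in order from its end in $A$. Apply (2) at $x_1$ and $x_2$. The last two terms are lengths of $B$-paths and so vanish. The first path on the right can therefore replace $Q$, and it omits $Q[x_2,x_3]$. This is again a contradiction. ∎

The next lemma is a form of the results on 3-blocks of Thomas and Yoo [TY2]. Let $H=G-A$ and $Y=Y_3(H,B)$. Consider a path that starts in $A$, continues in $H$, and ends in $Y$. Its *head* is its initial subpath up to its first vertex in $Y$.

**Lemma 4.2.** *Suppose that all $B$-paths in $H$ have length $0$. There is $p:Y\to\Gamma$, with $2p=0$ and $p|_B=0$, such that:*

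- *(a) every path in $H$ with ends $u,v\in Y$ has length $p(u)+p(v)$;*
- *(b) $A$–$B$ paths with the same head have the same length;*
- *(c) if $Q$ starts in $A$, continues in $H$, and ends at $v\in Y$, then some $A$–$B$ path has length $\gamma(Q)+p(v)$.*

*Proof.* Let $y\in Y\setminus B$ and fix a 3-fan from $y$ to $B$. The lengths of any two legs sum to $0$. So all three legs have the same length $p(y)$, and $2p(y)=0$.

Apply Lemma 4.1(b) in $H$, with $\{y\}$ in the role of $A$ and the legs minus $y$ as the $T_i$. Every $y$–$B$ path then has the same length as one that meets some leg only in $y$. That path and that leg form a $B$-path. Hence every $y$–$B$ path has length $p(y)$.

Let $Q$ be a $Y$-path in $H$ with ends $u,v$. There are two disjoint $\{u,v\}$–$B$ paths. They avoid the interior of $Q$, which by Lemma 2.5 is empty or lies in a component of $H-Y$ whose only neighbours are $u$ and $v$. Together with $Q$ they form a $B$-path, so $\gamma(Q)=p(u)+p(v)$. Splitting an arbitrary path at its vertices in $Y$ gives (a), and (b) follows.

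For (c), let the head of $Q$ end at $y$. If $y\notin B$, then by Lemma 2.5 at most one leg from $y$ enters the component of $H-Y$ containing the interior of the head. Extend the head by another leg. If $y\in B$, take the head itself. By (a), the resulting path has length $\gamma(Q)+p(v)$. ∎

For $U\subseteq V(H)$, let $\kappa(U)$ be the maximum number of disjoint $U$–$B$ paths. This is the rank function of a matroid on $V(H)$ [Pe]. The following is a small case of the method of important separators [Ma].

**Lemma 4.3.** *Let $\kappa(Z)=z$. There is a set $X$ of at most $(z+1)^2$ vertices such that, whenever $\kappa(Z\cup S)\le z+1$, the graph $H-X$ has no two disjoint $S$–$B$ paths.*

*Proof.* For each flat $F$ of the matroid, fix a set $X(F)$ of $\kappa(F)$ vertices meeting all $F$–$B$ paths. Every vertex that $X(F)$ separates from $B$ lies in $F$. In particular $X(F)\subseteq F$.

Let $F_0$ be the closure of $Z$. Any $z$ disjoint $F_0$–$B$ paths start at the vertices of $X(F_0)$. So each $u\in X(F_0)\setminus B$ has a neighbour $u'\notin F_0$. Let $F_u$ be the closure of $F_0\cup\{u'\}$, and let $X$ be the union of $X(F_0)$ and all the sets $X(F_u)$. Then $|X|\le z+z(z+1)$.

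Let $F$ be the closure of $Z\cup S$. If $X(F_0)\subseteq X(F)$, then at most one vertex of $X(F)$ is outside $X$, and we are done. Otherwise choose $u\in X(F_0)\setminus X(F)$. The set $X(F)$ separates $u$ from $B$ without containing $u$. Hence $u\notin B$, and $X(F)$ also separates $u'$ from $B$. Thus $F\supseteq F_u$, and comparing ranks gives $F=F_u$. So $X(F)\subseteq X$. ∎

We deduce a duality for $A$–$B$ paths with lengths in an arbitrary set. A related statement for a single length is [TY1, Lemma 4.9].

**Lemma 4.4.** *Suppose that all $B$-paths in $H=G-A$ have length $0$, and let $\Phi\subseteq\Gamma$. Then there are $n$ disjoint $A$–$B$ paths with lengths in $\Phi$, or fewer than $4n^2$ vertices meet all such paths.*

*Proof.* Call these paths *good*. If the head of a good path has its interior in a component $C$ of $H-Y$, let its *gate* be the set of neighbours of $C$ in $H$. If the head is a single edge, let the gate consist of its last vertex. Gates have at most two vertices.

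Choose a maximal family of good paths with distinct ends in $A$ and pairwise disjoint gates, such that the union $Z$ of the gates satisfies $\kappa(Z)=|Z|$. Their heads are disjoint. Take $|Z|$ disjoint $Z$–$B$ paths in $H$. None enters a component of $H-Y$ used by one of the heads, since it would then contain two vertices of $Z$. So the heads extend to disjoint $A$–$B$ paths, which are good by Lemma 4.2(b). We may therefore assume that the family has fewer than $n$ members.

Let $X_1$ consist of their ends in $A$ and the set given by Lemma 4.3 for $Z$. Put $H_1=H-X_1$ and $Y'=Y_2(H_1,B\setminus X_1)$. Let $Q$ be a good path in $G-X_1$, with gate $S$. By maximality,
$$\kappa(Z\cup S)\le|Z|+|S|-1\le|Z|+1.$$
So $H_1$ has no two disjoint $S$–$B$ paths, and no interior vertex of the head of $Q$ is in $Y'$. Thus, if $a$ is the first vertex of $Q$ and $y$ is its first vertex in $Y'$, then $Q[a,y]$ contains the head. By Lemma 2.5, the rest of $Q$ stays in $Y'$. Moreover, the interior of $Q[a,y]$, if nonempty, lies in a component of $H_1-Y'$ whose only neighbour in $H_1$ is $y$.

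Form a digraph from $H_1[Y']$ by directing each edge both ways and adding the arc $ay$ for each such $Q$. Suppose that it has $n$ disjoint directed $A$–$B$ paths. Replacing their first arcs by the corresponding paths $Q[a,y]$ gives $n$ disjoint paths, which are good by Lemma 4.2(b). Otherwise, by Menger's theorem, fewer than $n$ vertices meet all the directed paths, and hence all good paths in $G-X_1$. The total is at most $(2n-1)^2+2(n-1)<4n^2$. ∎

**Lemma 4.5.** *There is a polynomial $h$, depending only on $r$, such that the following holds for all $t\ge1$ and disjoint $A,B\subseteq V(G)$. Either there is a $\Lambda$-system of order $t$ for $(A,B)$, or there are a subgroup $K$ and a set $X$ of at most $h(t)$ vertices such that:*

- **(X1)** *every $B$-path in $G-A-X$ has length in $K$;*
- **(X2)** *$\gamma(Q)+\gamma(Q')\notin\Lambda+K$ for all $A$–$B$ paths $Q,Q'$ in $G-X$, whether or not they are disjoint or distinct.*

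*Proof.* Define
$$\delta=\tfrac14(7rt)^{-r-1},\qquad n_{2r+3}=t,\qquad n_j=200\,\delta^{-r}n_{j+1}^4\quad(j\in[2r+2]).$$
Let $h(t)=60n_1^4$, which is a polynomial in $t$.

We proceed in steps $j=1,2,\dots$, divided into two phases. Each step either creates a *pool* or ends its phase. A pool is a $\delta$-generic family of disjoint paths, and we fix the length of one member as its nominal length. Members of pools may later be discarded. Those not discarded, over all pools, are called *survivors*, and they will be pairwise disjoint.

**First phase.** At step $j$, let $g_1,\dots,g_{j-1}$ be the nominal lengths so far, and put
$$U=\Lambda+\langle g_1,\dots,g_{j-1}\rangle,\qquad K=\{g\in\Gamma:U+g=U\}.$$
Then $K$ is a subgroup and $\Lambda+K=U$. Apply Theorem 2.6 to $G-A$ modulo $K$, with $n=n_j$.

Suppose that it gives $n_j$ disjoint $B$-paths with lengths outside $K$. By Lemma 4.1(a), we may assume that they meet at most $3n_j$ survivors, which we discard. Lemma 2.4 selects a new pool of at least $\delta^rn_j$ of these paths. Its nominal length is outside $K$, so $U$ grows strictly.

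Otherwise we obtain a set $X_1$ of fewer than $50n_j^4$ vertices such that all $B$-paths in $G-A-X_1$ have length in $K$. We discard the survivors meeting $X_1$ and end the phase. From now on $U$ and $K$ are fixed. By Lemma 2.2, this phase creates $m\le r$ pools.

**Second phase.** At step $j$, let $L$ be the set of nominal lengths of the pools created in this phase, and let $A'$ be the set of ends in $A$ of their members. The set
$$\Phi=\{g\in\Gamma:U-g\not\subseteq U-L\}$$
is a union of cosets of $K$. Apply Lemma 4.4 to $G-X_1-A'$ modulo $K$, with $n=n_j$.

Suppose that it gives $n_j$ disjoint $A$–$B$ paths with lengths in $\Phi$. Apply Lemma 4.1(b) modulo $K$, with the survivors, minus their vertices in $A$, as the $T_i$. We may then assume that the new paths meet at most $2n_j$ survivors, which we discard. Select a new pool of at least $\delta^rn_j$ paths by Lemma 2.4. The set $U-L=\Lambda-(K+L)$ grows strictly, so this happens at most $r$ times.

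Otherwise we obtain a hitting set $X_2$ of fewer than $4n_j^2$ vertices, and we stop. In total there are at most $2r+2$ steps.

**The certificate.** Put $X=X_1\cup A'\cup X_2$. Then $|X|\le h(t)$ and (X1) holds. Every $A$–$B$ path in $G-X$ has a length $g$ with $U-g\subseteq U-L$. Suppose that (X2) fails for lengths $g,g'$. Then $g'\in U-g\subseteq U-L$, so $g'+a_1\in U$ for some $a_1\in L$. In turn $a_1\in U-g'\subseteq U-L$, so $a_1+a_2\in U$ for some $a_2\in L$. Thus (S1) holds for $g_1,\dots,g_m,a_1,a_2$.

**The system.** A pool created at step $j$ has at least $200n_{j+1}^4$ members, and it loses at most $\sum_{\ell>j}50n_\ell^4\le100n_{j+1}^4$ of them. So at least half of each pool survives, and a quarter of each pool is at least $2t$.

We select $t$ survivors for each of $\mathcal P_1,\dots,\mathcal P_m,\mathcal Q_1,\mathcal Q_2$ from the corresponding pools, one path at a time. The sets $\mathcal Q_1$ and $\mathcal Q_2$ may come from the same pool. For a set $\mathcal S$ of selected paths, write $\gamma(\mathcal S)$ and $\operatorname{nom}(\mathcal S)$ for the sums of their actual and nominal lengths. We maintain the following invariant.

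> If $y$ is a sum of at most $r+2-|\mathcal S|$ terms from $\{g_1,\dots,g_m,a_1,a_2\}$ and $y+\operatorname{nom}(\mathcal S)\in\Lambda$, then $y+\gamma(\mathcal S)\in\Lambda$.

Suppose that the next path $P$ is to come from a pool with nominal length $g$. Each new instance of the invariant asks that $x+\gamma(P)\in\Lambda$, where $x=y+\gamma(\mathcal S)$ has at most $r+1$ terms. The old invariant, applied with $y+g$, gives $x+g\in\Lambda$. By genericity, this instance excludes at most a $\delta$ fraction of the pool. The number of possible $x$ is at most
$$\big((r+2)(t+1)+1\big)^{r+1}\le(7rt)^{r+1}.$$
So at most a quarter of the pool is excluded, and a suitable unselected survivor remains. At the end, the invariant with $y=0$ is (S2). ∎

Finally we prepare the wall, by the usual descent to a homogeneous subwall.

**Lemma 4.6.** *Let $\lambda\ge2$ be an integer. Every wall of order $8\lambda^{r+1}$ in $G-A$ contains a square $W$ of side $\lambda s$, for some $s\ge8$, such that the following hold with $K_0=K(W)$.*

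- *(a) Every square $R$ of side $s$ in $W$ satisfies $\Lambda+K(R)=\Lambda+K_0$.*
- *(b) Let $W^\circ$ be obtained from $W$ by omitting two rows or columns on each of its four sides. Some reduction $\bar\gamma$ modulo $K_0$ gives every segment of $W^\circ$ length $0$.*

*Proof.* Start with the whole wall. If the current square contains a square $R$ whose side is smaller by the factor $\lambda$ and for which $\Lambda+K(R)$ is strictly smaller, pass to $R$. By Lemma 2.2 this happens at most $r$ times, which gives (a).

Each segment $e$ of $W^\circ$ is the intersection of two bricks $C,C'$ of $W$, whose symmetric difference is a cycle. Hence
$$2\gamma(e)=\gamma(C)+\gamma(C')-\gamma(C\triangle C')\in K_0.$$
Fix a spanning tree of $W^\circ$ rooted at a nail. For each nail $v$ of $W^\circ$, let $p(v)$ be the length modulo $K_0$ of the tree path from the root to $v$. Put $p=0$ at all other vertices of $G$. Then $2p=0$. All cycles of $W^\circ$ have length in $K_0$, so each segment with ends $u,v$ has length $p(u)+p(v)$ modulo $K_0$. The reduction defined by $p$ satisfies (b). ∎

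## 5. Proof of Theorem 3.3

Let $q$ and $t$ be as in Section 3.2, and let $h=h(t)$ be given by Lemma 4.5. Define
$$M=3r+5,\qquad M_0=(2h+1)M,\qquad \beta=Mh+3,\qquad \lambda=2M_0\beta+2r+q+1,$$
$$w=8\lambda^{r+1},\qquad \theta=\theta(w),\qquad g=3\theta+Mh+6k^2,\qquad f_r(k)=k^2g.$$
For fixed $r$, all of these are polynomials in $k$.

Write $\nu(G)$ for the maximum number of disjoint allowable $A$-paths, and $\tau(G)$ for the minimum size of a set meeting them all. We show that if $\nu(G)<k$ and $G$ has no $k$-switchboard, then $\tau(G)\le\nu(G)^2g$. Take a counterexample with $\nu=\nu(G)$ minimum. Then $\nu\ge1$, so $\tau(G)>g$.

Call $U\subseteq V(G-A)$ *small* if $\tau(G[A\cup U])\le2k$. Since $A$ is independent, the interior of every $A$-path is nonempty and connected.

**Claim 5.1.** *The separations $(C,D)$ of $G-A$ of order less than $\theta$ for which $C\setminus D$ is small form a tangle of order $\theta$.*

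*Proof.* If both $C\setminus D$ and $D\setminus C$ are small, then $\tau(G)\le\theta+4k\le g$, a contradiction.

Suppose that neither is small. Let $G_1=G[A\cup(C\setminus D)]$, and let $A_1$ be the set of ends of a maximum packing in $G_1$. Let $G_2=G[A\cup(D\setminus C)]-A_1$, and put $\nu_i=\nu(G_i)$. Since $|A_1|<2k$, both $\nu_i$ are positive, and $\nu_1+\nu_2\le\nu$. Neither $G_i$ has a $k$-switchboard. So minimality gives
$$\tau(G)\le\theta+2k+(\nu_1^2+\nu_2^2)g\le\theta+2k+(\nu^2-2)g\le\nu^2g,$$
a contradiction.

Finally, suppose that the first sides of three of these separations cover $G-A$. An $A$-path avoiding the three separators has its interior in some $C_i\setminus D_i$. Hence $\tau(G)\le3\theta+6k\le g$, again a contradiction. ∎

Let $W_0$ be the wall of order $w$ given by Theorem 2.7 for this tangle. Apply Lemma 4.6 to obtain $W^\circ$, $s$, $K_0$ and $\bar\gamma$. From now on, lengths are $\bar\gamma$-lengths. An $A$-path is allowable only if its length is in $\bar\Lambda$, and $\bar\Lambda$ has rank at most $r$ by Lemma 2.1(d).

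Put $\sigma=s+2$. By the choice of $\lambda$, the square $W^\circ$ has at least $\beta+1+r\sigma+q$ rows and $M_0\beta\sigma$ columns. Call its first $\beta$ rows the *upper rows*. Directly below them, place $M_0$ routers $(T_i,B_i)$ side by side, each with $\beta$ ports. Conditions (R1) and (R2) hold by Lemma 4.6, and the bodies are disjoint and connected.

Apply Lemma 4.5 to $G-V(T_i)$, $A$, $B_i$ and $\bar\Lambda$. A system would give a $k$-switchboard. So we obtain a subgroup $K_i\le\bar\Gamma$ and a set $X_i$, disjoint from $T_i$ and of size at most $h$, satisfying (X1) and (X2).

Draw an arc from $i$ to $j$ when $X_i$ meets $T_j$. All outdegrees are at most $h$, so the underlying graph is $(2h+1)$-colourable. After renumbering, we may therefore assume that $X=X_1\cup\dots\cup X_M$ avoids $T_1,\dots,T_M$. We use only these $M$ routers. Note that $|X|\le Mh=\beta-3$.

Let $H=G-A-X$. Choose a nail $v_i\in T_i$ with at least three rows of $T_i$ above and below it, and at least three columns of $T_i$ on either side. Put $N=\{v_1,\dots,v_M\}$.

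**Claim 5.2.** *Let $i\in[M]$. Every $N$-path in $H-V(T_i)$ has length in $K_i$. For every $A$–$N$ path in $G-X-V(T_i)$, there is an $A$–$B_i$ path in that graph with the same length modulo $K_i$.*

*Proof.* Let $j\ne i$. We first show that $v_j$ has a 3-fan to $B_i$ in $W^\circ-X-V(T_i)$. Let $S$ be a set of at most two vertices other than $v_j$.

Some arm of $v_j$ in $T_j$ avoids $S$. It meets at least three rows or three columns of $T_j$, so it meets one that avoids $S$. All rows and columns of $T_j$ that avoid $S$ lie in a single component of $T_j-S$, and this component therefore contains $v_j$. Since $\beta>|X|+2$, we can choose a port column of router $j$, an upper row, and a port column of router $i$, all avoiding $X\cup S$. They connect this component to $B_i$ without entering $T_i$. So the fan exists.

Its legs are paths between nails of $W^\circ$, and so have length $0$. By (X1), Lemma 4.2 applies modulo $K_i$ to $G-X-V(T_i)$ and $B_i\setminus X$. It gives $p(v_j)=0$ for all $j\ne i$. Parts (a) and (c) of that lemma now give the claim. ∎

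**Claim 5.3.** *If $P$ is an allowable $A$-path in $G-X$, then $H$ has no two disjoint paths from the interior of $P$ to $N$.*

*Proof.* Call an $N$-path in $H$ *light* if it meets at most three of $T_1,\dots,T_M$. Let $K'$ be the subgroup generated by the lengths of the light paths. By Lemma 4.1(a) modulo $K'$, with $n=1$, every $N$-path in $H$ has length in $K'$.

Suppose that the two disjoint paths exist. Shorten them so that each meets $P$ only in its first vertex, and use them as $L_x,L_y$ in (2). Split the three paths on the right of (2) at their vertices in $N$. This gives $A$–$N$ paths $Q_1,Q_2$ in $G-X$ such that
$$\bar\gamma(Q_1)+\bar\gamma(Q_2)\in\bar\gamma(P)+K'\subseteq\bar\Lambda+K'.$$
By Lemma 4.1(b) modulo $K'$, applied to each separately, we may assume that each of $Q_1,Q_2$ meets at most two bodies. By Lemma 2.3, there are at most $r$ light paths whose lengths, added to $\bar\gamma(Q_1)+\bar\gamma(Q_2)$, give an element of $\bar\Lambda$.

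These light paths and $Q_1,Q_2$ together meet at most $3r+4<M$ bodies, so they all avoid some $T_i$. By Claim 5.2, the light paths have lengths in $K_i$, and hence $\bar\gamma(Q_1)+\bar\gamma(Q_2)\in\bar\Lambda+K_i$. By the same claim, two $A$–$B_i$ paths in $G-X-V(T_i)$ have lengths summing to an element of $\bar\Lambda+K_i$. This contradicts (X2). ∎

For $z\in V(H)$, let $U_z$ be the union of the vertex sets of the components of $H-z$ that avoid $N$. By Claim 5.3 and Menger's theorem, every allowable $A$-path in $G-X$ has its interior in $U_z\cup\{z\}$ for some $z$.

Each $U_z$ is small. To see this, choose $j$ with $z\notin T_j$. Some port column of router $j$, taken as a full column of $W_0$, avoids $X\cup\{z\}$. So does some row of $W_0$, since $|X|+1<w$. Both lie in the component of $H-z$ that contains $v_j$, so the row avoids $U_z$. By Theorem 2.7, the separation of $G-A$ with sides $U_z\cup(X\setminus A)\cup\{z\}$ and $V(G-A)\setminus U_z$, in this order, belongs to the tangle. Thus $U_z$ is small.

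Take a maximal family $P_1,\dots,P_\ell$ of disjoint allowable $A$-paths in $G-X$, so that $\ell<k$. Choose $z_i$ such that the interior of $P_i$ lies in $U_{z_i}\cup\{z_i\}$. Consider an allowable $A$-path that avoids $X$, all the $z_i$, and the ends of all the $P_i$. By maximality it meets some $P_i$ in a vertex of $U_{z_i}$, so its whole interior lies in $U_{z_i}$. Since each $U_{z_i}$ is small,
$$\tau(G)\le|X|+\ell(3+2k)\le Mh+5k^2\le g.$$
This contradiction proves Theorem 3.3. ∎
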